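\documentclass[10pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Reg}{\operatorname{Reg}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{A short proof of the Kronecker factorization theorem for the superalgebras $D_t(\alpha,\beta,\gamma)$}

\section*{Abstract}
\end{center}

We give a short proof of Popov's Kronecker factorization theorem for noncommutative Jordan superalgebras that contain $D_t(\alpha,\beta,\gamma)$ as a unital subalgebra. One argument serves all the families covered by the theorem, in any dimension and over any field of characteristic not $2$. It uses no representation theory, and the complete reducibility of bimodules follows as a corollary.

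\section{Introduction}

A Kronecker factorization theorem says that an algebra which contains a given simple algebra with the same unit is a tensor product. The prototype is Wedderburn's theorem on associative algebras. Kaplansky \cite{Kap} obtained such a theorem for the Cayley algebra, and Jacobson \cite{JacK} for the Albert algebra. For superalgebras there are the results of L\'opez-D\'{\i}az and Shestakov in characteristic $3$ \cite{LDS}, and of Mart\'{\i}nez and Zelmanov for the Kac superalgebra \cite{MZK}. For subalgebras of degree $2$ the factorization often fails. More complicated coordinatizations take its place for alternative algebras containing $M_2(\F)$ \cite{LS} and for Jordan algebras containing $H_2(\F)$ \cite{LLS}.

The superalgebras $D_t(\alpha,\beta,\gamma)$ have degree $2$. They appear in the classification of simple noncommutative Jordan superalgebras by Pozhidaev and Shestakov \cite{PS1,PS2}. Popov \cite[Section 5]{Pop} proved that the factorization does hold for them. Let $t\neq 0,1$ and $\lambda\neq\frac12$. If $t\neq-1$, then a noncommutative Jordan superalgebra with a unital subalgebra $D=D_t(\lambda,0,0)$ or $D=D_t(\frac12,\frac12,0)$ is isomorphic to $Z\otimes D$, with $Z$ associative and supercommutative. If the subalgebra is $D_{-1}(\lambda,0,0)$, one gets the $\lambda$-mutation of $Z\otimes M_{1,1}$, with $Z$ associative.

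The proof in \cite{Pop} is the only one we know. It first describes all unital bimodules, by a separate system of operator relations for each of the two families. For the first family it then checks associators in the Peirce components. For the second it computes the derivation superalgebra of $D_t$ and adapts the method of \cite{MZK}.

Here we prove all these statements together (Theorem \ref{main}), without normal forms and without bimodules. Commutation with an idempotent of $D$ is a derivation of the symmetrized superalgebra, and it annihilates the diagonal Peirce spaces. From it we obtain a grading that makes the Jordan product easy to write in coordinates. The commutator need not be computed at all, because a Poisson bracket turns out to be determined by its restriction to $D$. Apart from the definitions, we use only the Peirce decomposition, the inner derivations of a Jordan superalgebra, and the Leibniz rule for the commutator.

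Several ingredients have earlier sources. The identities of Lemma \ref{peirce} are classical, as is the idea of placing the coordinate algebra on a Peirce space; see \cite{Jac}. Lemma \ref{bracket} is a form of the Peirce formulas of McCrimmon \cite{McC} and of \cite{PS1}. The copy of $\mathfrak{sl}_2$ in Lemma \ref{der} comes from the representation theory of $D_t$ \cite{MZD,Tr}. Popov uses it to obtain the relations (\ref{skew}) for $D_t(\frac12,\frac12,0)$, and for that family he also reduces the factorization to the symmetrized superalgebra, once the bimodule structure is known.

Section 2 collects the definitions and two lemmas on the Peirce decomposition. The factorization theorem is proved in Section 3. In Section 4 we deduce from it the description of bimodules.

\section{Preliminaries}

\subsection{Notations and defining identities}
The ground field $\F$ has characteristic different from $2$. Operators are written on the right, and $uR_w=uw$. In an exponent of $-1$, a homogeneous element or operator stands for its parity. Tensor products are graded: $(p\otimes u)(q\otimes w)=(-1)^{uq}pq\otimes uw$. A \emph{derivation} is an operator $\partial$ that satisfies the Leibniz rule
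\[(uw)\partial=u(w\partial)+(-1)^{w\partial}(u\partial)w .\]
In a Jordan superalgebra all supercommutators $[R_u,R_w]$ are derivations.

For a superalgebra $U$ put
\[u\circ w=\tfrac12\bigl(uw+(-1)^{uw}wu\bigr),\qquad [u,w]=uw-(-1)^{uw}wu,\]
so that $uw=u\circ w+\frac12[u,w]$. The \emph{symmetrized superalgebra} is $U^{(+)}=(U,\circ)$. The \emph{mutation} $U^{(\lambda)}$ is the space $U$ with the product $u\circ w+(\lambda-\frac12)[u,w]$.

\begin{Def}
A \emph{generic Poisson bracket} on a Jordan superalgebra $J$ is an even superanticommutative bilinear map $\{\cdot,\cdot\}\colon J\times J\to J$ such that every map $\{\cdot,w\}$ is a derivation. A superalgebra $U$ is \emph{noncommutative Jordan} if $U^{(+)}$ is a Jordan superalgebra and $[\cdot,\cdot]$ is a generic Poisson bracket on it.
\end{Def}

This is equivalent to the usual definition by the flexible and Jordan identities \cite{PS1,PS2}. Associative superalgebras are noncommutative Jordan. The class is closed under mutations and under tensor products with associative supercommutative superalgebras.

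\subsection{Peirce decomposition}
Let $J$ be a unital Jordan superalgebra with an even idempotent $e$. Put $f=1-e$ and $s=e-f$. Then $J=A\oplus M\oplus B$, where $R_e$ acts on the three summands as $1$, $\frac12$ and $0$. With $C=A\oplus B$ we have
\[A^2\subseteq A,\qquad B^2\subseteq B,\qquad AB=0,\qquad CM\subseteq M,\qquad M^2\subseteq C.\]
The components of $c\in C$ are denoted by $c_A$ and $c_B$. Thus $sc=c_A-c_B$.

\begin{Lem}\label{peirce}
Let $a,a'\in A$, $b\in B$ and $m,n\in M$, and let $x,y\in M$ be odd. Then
\begin{gather}
(aa')m=a(a'm)+(-1)^{aa'}a'(am),\label{p1}\\
b(am)=(-1)^{ab}a(bm),\label{p2}\\
\bigl((am)n+(-1)^{mn}(an)m\bigr)_A=a(mn),\label{p3}\\
\bigl((ma)n\bigr)_B=\bigl(m(an)\bigr)_B,\label{p4}\\
m\bigl(s(xy)\bigr)=\bigl(s(my)\bigr)x-\bigl(s(mx)\bigr)y.\label{p5}
\end{gather}
The relations $(\ref{p1})$--$(\ref{p4})$ also hold with $A$ and $B$ interchanged.
\end{Lem}

\begin{proof}
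The derivation $\partial_n=2[R_e,R_n]$ acts by $c\partial_n=(sc)n$ on $C$ and by $m\partial_n=-s(mn)$ on $M$. The relations (\ref{p1}), (\ref{p2}) and (\ref{p5}) are the Leibniz rule for $(aa')\partial_m$, $(ab)\partial_m$ and $(mx)\partial_y$. For $(am)\partial_n$ the rule gives
\[s\bigl((am)n\bigr)+(-1)^{mn}(an)m=a(mn).\]
The $A$-component of this equality is (\ref{p3}). Its $B$-component, multiplied by $(-1)^{am}$, gives (\ref{p4}). Replacing $e$ by $f$ interchanges $A$ and $B$.
\end{proof}

\begin{Lem}\label{bracket}
Let $\{\cdot,\cdot\}$ be a generic Poisson bracket on $J$, and let $c\in C$, $m\in M$. Then $\{e,c\}=0$, the map $\{\cdot,c\}$ preserves $A$, $M$ and $B$, and
\begin{equation}\label{cm}
\{c,m\}=2(sc)\{e,m\}.
\end{equation}
\end{Lem}

\begin{proof}
Any derivation $\partial$ satisfies $e\partial=2e(e\partial)$, so $e\partial\in M$. If $e\partial=0$, then $\partial$ commutes with $R_e$ and preserves the Peirce spaces. Since $\{e,e\}=0$, we get $\{e,c\}=-\{c,e\}\in M\cap C=0$. Hence $\{\cdot,c\}$ preserves the Peirce spaces, and in particular $\{c,m\}\in M$. The Leibniz rule now gives $\{ce,m\}=c\{e,m\}+\frac12\{c,m\}$. Taking $c\in A$ and $c\in B$ we obtain (\ref{cm}).
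\end{proof}

\subsection{The superalgebra $D_t(\alpha,\beta,\gamma)$}
The Jordan superalgebra $D_t$ has even part $\langle e,f\rangle$ and odd part $V=\langle x,y\rangle$. Here $e$ and $f$ are orthogonal idempotents, and
\[e\circ v=f\circ v=\tfrac12 v\quad(v\in V),\qquad x\circ y=e+tf .\]
It is simple for $t\neq0$. The noncommutative Jordan superalgebra $D_t(\alpha,\beta,\gamma)$ has symmetrized superalgebra $D_t$. Its commutator vanishes on $\langle e,f\rangle$ and is otherwise given by
\begin{gather}
[e,x]=-[f,x]=(2\alpha-1)x+2\beta y,\qquad [e,y]=-[f,y]=2\gamma x-(2\alpha-1)y,\label{ad}\\
[x,x]=-4\beta(e-tf),\qquad [x,y]=2(2\alpha-1)(e-tf),\qquad [y,y]=4\gamma(e-tf).\notag
\end{gather}
It is supercommutative only when $(\alpha,\beta,\gamma)=(\frac12,0,0)$. We write $D_t(\lambda)$ for $D_t(\lambda,0,0)$, so that $D_t(\lambda)=D_t(1)^{(\lambda)}$. The nonzero products of basis elements in $D_t(1)$ are
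\begin{equation}\label{Dt1}
e^2=e,\quad f^2=f,\quad ex=xf=x,\quad fy=ye=y,\quad xy=2e,\quad yx=-2tf .
\end{equation}
Sending $e,f,x,y$ to $e_{11},e_{22},e_{12},2e_{21}$ identifies $D_{-1}(1)$ with the associative matrix superalgebra $M_{1,1}$.

\section{Kronecker factorization theorem for $D_t(\alpha,\beta,\gamma)$}

In this section $U$ is a noncommutative Jordan superalgebra that contains $D=D_t(\alpha,\beta,\gamma)$ as a unital subalgebra. We assume that $t\neq0,1$ and that one of the following holds:
\begin{itemize}
\item[(I)] $t\neq-1$ and $(\alpha,\beta,\gamma)\neq(\frac12,0,0)$;
\item[(II)] $t=-1$ and $D=D_{-1}(\lambda)$ with $\lambda\neq\frac12$.
\end{itemize}
Let $J=U^{(+)}=A\oplus M\oplus B$ be the Peirce decomposition with respect to $e\in D$. \emph{Throughout the section, juxtaposition denotes the product of $J$.} In particular, $xy=e+tf$.

\subsection{Derivations and Peirce spaces}

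\begin{Lem}\label{der}
The superalgebra $J$ has an even derivation $\delta$ with $C\delta=0$, $x\delta=x$ and $y\delta=-y$. In case {\rm(I)} it also has an even derivation $\varepsilon$ with $C\varepsilon=0$ and $x\varepsilon=y$. In both cases
\begin{equation}\label{skew}
(cx)x=(cy)y=0,\qquad (cy)x=-(cx)y\qquad(c\in C).
\end{equation}
\end{Lem}

\begin{proof}
Let $\mathfrak k$ be the space of even derivations of $J$ that annihilate $C$ and preserve $V$. By Lemma \ref{bracket} and (\ref{ad}), the map $d\colon u\mapsto[e,u]$ lies in $\mathfrak k$, and $d|_V$ is nonzero and traceless. In case (II) we take $\delta=d/(2\lambda-1)$.

Consider case (I). The operators $R_x^2=\frac12[R_x,R_x]$ and $R_y^2=\frac12[R_y,R_y]$ are even derivations that preserve $C$ and $V$. Hence $\mathfrak k$ is stable under commutation with them. On $V$ they act by
\[R_x^2\colon\ x\mapsto0,\ \ y\mapsto-\tfrac{1+t}{2}\,x,\qquad\qquad R_y^2\colon\ x\mapsto\tfrac{1+t}{2}\,y,\ \ y\mapsto0,\]
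so their restrictions generate $\mathfrak{sl}(V)$. Therefore $\mathfrak k|_V\cap\mathfrak{sl}(V)$ is an ideal of the simple Lie algebra $\mathfrak{sl}(V)$. It contains $d|_V\neq0$, so it is all of $\mathfrak{sl}(V)$. This provides $\delta$ and $\varepsilon$.

The derivation $\delta$ multiplies $(cx)x$ by $2$ and $(cy)y$ by $-2$. Both elements lie in $C$, so both are zero. In case (I), the last relation of (\ref{skew}) follows by applying $\varepsilon$ to $(cx)x=0$. In case (II), it follows from the Leibniz rule and Lemma \ref{bracket}, which give
\[0=[xy,c]=[c,y]x-[c,x]y=-2(2\lambda-1)\bigl(((sc)y)x+((sc)x)y\bigr),\]
because $sc$ runs over all of $C$.
\end{proof}

\begin{Lem}\label{spaces}
The operators $R_x$ and $R_y$ are injective on $A$ and on $B$, and $M=Ax\oplus Ay$. There is an even linear bijection $a\mapsto\bar a$ of $A$ onto $B$ such that $\bar e=f$ and
\begin{equation}\label{bar}
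\bar av=av\quad(v\in V),\qquad 2(ax)y=a+t\bar a .
\end{equation}
\end{Lem}

\begin{proof}
Put $\varphi(c)=2(cx)y=-2(cy)x$ for $c\in C$. The relation (\ref{p3}) with $m=x$, $n=y$ gives $\varphi(a)_A=a$ for $a\in A$, and $\varphi(b)_B=tb$ for $b\in B$. As $t\neq0$, the injectivity follows, and we may write
\[\varphi(a)=a+t\bar a,\qquad\varphi(b)=\hat b+tb,\qquad\text{where }\bar a\in B,\ \hat b\in A .\]
Clearly $\bar e=f$. The element $s(xy)=e-tf$ acts on $M$ as the scalar $\frac{1-t}2$, so (\ref{p5}) becomes
\[(1-t)m=2\bigl(s(my)\bigr)x-2\bigl(s(mx)\bigr)y\qquad(m\in M).\]
As $t\neq1$, this shows that $M=Cx+Cy$. Substituting $m=cx$ and $m=cy$ and using (\ref{skew}), we get
\[(1-t)\,cv=\bigl(s\varphi(c)\bigr)v\qquad(v\in V).\]
For $c=a$ this says that $\bar av=av$, and for $c=b$ it says that $\hat bv=bv$. By injectivity, the maps $a\mapsto\bar a$ and $b\mapsto\hat b$ are mutually inverse. Hence $M=Ax+Ay$. The sum is direct because $\delta$ acts on the summands as $1$ and $-1$.
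\end{proof}

\subsection{The symmetrized superalgebra}
The spaces $Ax$ and $Ay$ are the eigenspaces of $\delta$ in $M$, and $C\delta=0$. So each of them is stable under multiplication by $C$. We can therefore define a product $*$ on $A$ by
\[(p*q)x=2p(qx)\qquad(p,q\in A).\]
Denote the superalgebra $(A,*)$ by $Z$. Its unit is $1_Z=e$.

\begin{Lem}\label{table}
For $p,q\in A$ we have
\begin{gather}
2p(qx)=(p*q)x,\qquad 2\bar p(qx)=(-1)^{pq}(q*p)x,\label{t1}\\
2p(qy)=(-1)^{pq}(q*p)y,\qquad 2\bar p(qy)=(p*q)y,\label{t2}\\
4(px)(qy)=(-1)^{q}\bigl(p*q+(-1)^{pq}\,t\,\overline{q*p}\bigr),\label{t3}\\
(px)(qx)=(py)(qy)=0,\label{t4}\\
2pq=p*q+(-1)^{pq}q*p,\qquad \bar p\,\bar q=\overline{pq}.\label{t5}
\end{gather}
\end{Lem}

\begin{proof}
By (\ref{p2}) and (\ref{bar}), $\bar p(qv)=(-1)^{pq}q(pv)$ for $v\in V$. So in each of (\ref{t1}) and (\ref{t2}) the second formula follows from the first. This proves (\ref{t1}), whose first formula is the definition of $*$.

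Next we use (\ref{p4}) in both of its forms, together with $qy=\bar qy$, and then (\ref{t1}) and (\ref{bar}):
\begin{align*}
4\bigl((px)(qy)\bigr)_A&=4\bigl(((px)\bar q)y\bigr)_A=2(-1)^{q}\bigl(((p*q)x)y\bigr)_A=(-1)^{q}\,p*q,\\
4\bigl((px)(qy)\bigr)_B&=4\bigl(((px)q)y\bigr)_B=2(-1)^{pq+q}\bigl(((q*p)x)y\bigr)_B=(-1)^{pq+q}\,t\,\overline{q*p}.
\end{align*}
This is (\ref{t3}).

To prove (\ref{t2}), write $2p(qy)=ry$, where $r\in A$ has parity $p+q$. By (\ref{skew}), $x(ry)=(-1)^r(rx)y$. Hence (\ref{bar}), (\ref{p4}) and (\ref{t3}) give
\[(-1)^{p+q}\,t\,\bar r=2\bigl(x(ry)\bigr)_B=4\bigl((xp)(qy)\bigr)_B=(-1)^{p+q+pq}\,t\,\overline{q*p},\]
so $r=(-1)^{pq}q*p$.

The products in (\ref{t4}) lie in $C$, and $\delta$ multiplies them by $\pm2$, so they vanish. Finally, (\ref{p1}) and (\ref{t1}) show that $2(pq)x$ and $2(\bar p\,\bar q)x$ are both equal to $(p*q+(-1)^{pq}q*p)x$. Now (\ref{t5}) follows from Lemma \ref{spaces}.
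\end{proof}

\begin{Lem}\label{assoc}
The superalgebra $Z$ is associative. In case {\rm(I)} it is supercommutative.
\end{Lem}

\begin{proof}
For $p,q,r\in A$, the formulas (\ref{t1}) give
\[4p\bigl(\bar r(qx)\bigr)=(-1)^{qr}\bigl(p*(q*r)\bigr)x,\qquad 4(-1)^{pr}\,\bar r\bigl(p(qx)\bigr)=(-1)^{qr}\bigl((p*q)*r\bigr)x .\]
The left-hand sides agree by (\ref{p2}), so $Z$ is associative. In case (I), apply $\varepsilon$ to $2p(qx)=(p*q)x$. We get $2p(qy)=(p*q)y$, and comparison with (\ref{t2}) yields $p*q=(-1)^{pq}q*p$.
\end{proof}

\begin{Lem}\label{iso}
The linear map $\Phi\colon (Z\otimes D_t(1))^{(+)}\to J$ given by
\[p\otimes e\mapsto p,\qquad p\otimes f\mapsto\bar p,\qquad p\otimes v\mapsto2pv\quad(v\in V)\]
is an isomorphism. It sends $1_Z\otimes u$ to $u$ for every $u\in\langle e,f,x,y\rangle$.
\end{Lem}

\begin{proof}
By Lemma \ref{spaces}, $\Phi$ is bijective and the last assertion holds. By (\ref{Dt1}), the products in $(Z\otimes D_t(1))^{(+)}$ are
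\begin{gather*}
(p\otimes e)\circ(q\otimes x)=\tfrac12(p*q)\otimes x,\qquad (p\otimes f)\circ(q\otimes x)=\tfrac12(-1)^{pq}(q*p)\otimes x,\\
(p\otimes e)\circ(q\otimes y)=\tfrac12(-1)^{pq}(q*p)\otimes y,\qquad (p\otimes f)\circ(q\otimes y)=\tfrac12(p*q)\otimes y,\\
(p\otimes x)\circ(q\otimes y)=(-1)^q\bigl((p*q)\otimes e+(-1)^{pq}\,t\,(q*p)\otimes f\bigr),\\
(p\otimes g)\circ(q\otimes g)=\tfrac12\bigl(p*q+(-1)^{pq}q*p\bigr)\otimes g\qquad(g=e,f).
\end{gather*}
The remaining products are zero or follow by supercommutativity. Under $\Phi$ this is exactly the table of Lemma \ref{table}, together with $AB=0$.
\end{proof}

\subsection{The commutator}

\begin{Lem}\label{rigid}
A generic Poisson bracket on $J$ that vanishes on $D\times D$ is zero.
\end{Lem}

\begin{proof}
By Lemma \ref{spaces}, $J$ is generated by $C$ and $V$. The derivation $\{\cdot,e\}$ annihilates $C$ by Lemma \ref{bracket} and $V$ by hypothesis, so it is zero. Then $\{C,M\}=0$ by (\ref{cm}). For $c\in C$ and $c'\in A\cup B$ it follows that
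\[0=\{c'x,c\}=(-1)^c\{c',c\}x .\]
The element $\{c',c\}$ lies in the same Peirce space as $c'$, and $R_x$ is injective on that space. Hence $\{C,C\}=0$. Since also $\{V,V\}=0$, the bracket vanishes on all pairs of generators, and so it is zero.
\end{proof}

We can now prove the factorization theorem.

\begin{Th}\label{main}
Let $U$ be a noncommutative Jordan superalgebra that contains $D=D_t(\alpha,\beta,\gamma)$ as a unital subalgebra, where $t\neq0,1$ and $(\alpha,\beta,\gamma)\neq(\frac12,0,0)$.

$1)$ If $t\neq-1$, then $U\cong Z\otimes D$ for a unital associative supercommutative superalgebra $Z$.

$2)$ If $D=D_{-1}(\lambda)$, then $U\cong(Z\otimes M_{1,1})^{(\lambda)}$ for a unital associative superalgebra $Z$. In particular, $U$ is associative when $D=M_{1,1}$.

In both cases the isomorphism takes $u\in D$ to $1_Z\otimes u$.
\end{Th}

\begin{proof}
Put $W=Z\otimes D$ in case (I) and $W=(Z\otimes D_{-1}(1))^{(\lambda)}$ in case (II). By Lemma \ref{assoc}, $W$ is a noncommutative Jordan superalgebra, and $u\mapsto1_Z\otimes u$ embeds $D$ in it. Moreover,
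\[W^{(+)}=(Z\otimes D_t(1))^{(+)}.\]
Indeed, in case (I) both sides equal $Z\otimes D_t$ because $Z$ is supercommutative, and in case (II) the mutation does not change the symmetrized product.

By Lemma \ref{iso}, $\Phi$ carries the commutator of $W$ to a generic Poisson bracket on $J$ that agrees with the commutator of $U$ on $D\times D$. The difference of these two brackets is again a generic Poisson bracket, so it is zero by Lemma \ref{rigid}. Thus $\Phi\colon W\to U$ preserves the symmetrized product and the commutator. It is therefore an isomorphism.
\end{proof}

\begin{Remark}
Theorem \ref{main} contains both factorization theorems of \cite[Section 5]{Pop}: the one for $D_t(\lambda)$ with $t\neq0,1$ and $\lambda\neq\frac12$, and the one for $D_t(\frac12,\frac12,0)$ with $t\neq0,\pm1$. No square roots in $\F$ are needed. Bimodules that rule out the factorization for $t=0$, for $t=1$, for the Jordan superalgebra $D_t$ and for $D_{-1}(\frac12,\frac12,0)$ can be found in \cite{Pop,Tr}.
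\end{Remark}

\section{Representations of $D_t(\alpha,\beta,\gamma)$}

The complete reducibility theorems of \cite[Section 4]{Pop} are the starting point of the original proof. Here they are a consequence of the factorization.

A unital superbimodule $N$ over $D$ is called \emph{noncommutative Jordan} if the split null extension $D\oplus N$ is a noncommutative Jordan superalgebra. We write $\Reg(D)$ for the regular bimodule. Its opposite $\Reg(D)^{op}$ is obtained by reversing the parity and multiplying the right action of $w\in D$ by $(-1)^w$. Both are irreducible when $t\neq0$.

\begin{Th}
Let $t\neq0,1$, and let $D$ satisfy {\rm(I)} or {\rm(II)}. Then every unital noncommutative Jordan superbimodule $N$ over $D$ is a direct sum of copies of $\Reg(D)$ and $\Reg(D)^{op}$.
\end{Th}

\begin{proof}
Apply Theorem \ref{main} to $U=D\oplus N$. Here $Z=\F1_Z\oplus I$, where $I=A\cap N$. Since $N$ is an ideal, (\ref{bar}) shows that $\Phi(I\otimes D)\subseteq N$. Equality holds because $\Phi$ is bijective and $\Phi(1_Z\otimes D)=D$.

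Hence $N$ is the direct sum of the spaces $\Phi(p\otimes D)$, where $p$ runs over a homogeneous basis of $I$. In both cases the superalgebra $W$ satisfies
\[(p\otimes u)(1_Z\otimes w)=p\otimes uw,\qquad(1_Z\otimes w)(p\otimes u)=(-1)^{pw}p\otimes wu,\]
where $uw$ and $wu$ now denote products in $D$. So the map $u\mapsto(-1)^{pu}p\otimes u$ identifies $p\otimes D$ with $\Reg(D)$ if $p$ is even, and with $\Reg(D)^{op}$ if $p$ is odd.
\end{proof}

\end{document}
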